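\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=28mm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{La}[Thm]{Lemma}
\newenvironment{Prf}{\noindent\textbf{Proof.}}{\hfill $\Box$ \medskip}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\arraystretch}{1.3}

\title{Counting pencils in nets of conics of rank one in $\PG(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A net of conics in $\PG(2,q)$, $q$ odd, has rank one if one of its members is a repeated line.
Up to projectivities there are $15$ such nets, and $15$ pencils of conics.
Lavrauw, Popiel and Sheekey found the number of pencils of each type in each net of rank one by a long orbit-by-orbit calculation.
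We give a short proof of their theorem, in which the singular conics of a pencil are recorded with their multiplicities as roots of the determinant.
The five orbits with irreducible discriminant, which take up most of the original proof, are then settled by one set of double counts, together with a count of the cubes in a residue class of binary cubic forms.
\end{abstract}

\maketitle

\section{Introduction}

The conics of $\PG(2,q)$ are the points of a projective space $\PG(5,q)$, whose lines and planes are the {\em pencils} and {\em nets} of conics.
The repeated lines form the quadric Veronesean, and a net has {\em rank one} if it meets this surface.
Throughout the paper $q$ is odd.

Dickson~\cite{Dickson1908} showed in 1908 that $\PGL(3,q)$ has $15$ orbits on pencils.
A geometric treatment, from which the labels $o_5,\ldots,o_{17}$ are taken, is due to Lavrauw and Popiel~\cite{LaPo2020}.
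The classification of nets of rank one was begun by Wilson~\cite{Wilson1914} and finished by Lavrauw, Popiel and Sheekey~\cite{LaPoSh2020}.
The orbits are labelled $\Sigma_1,\ldots,\Sigma_{15}$, with $\Sigma_{14}'$ replacing $\Sigma_{14}$ in characteristic $3$.
The same three authors then linked the two classifications by calculating the {\em line-orbit distribution} of each of these nets, that is, the numbers $n_j$ of its lines of type $o_j$.
Our purpose is to give a short proof of their result \cite[Theorem~1.1]{LaPoSh2022}.

\begin{Thm} \label{thm:main}
For every odd $q$, the nets of conics of rank one in $\PG(2,q)$ have the line-orbit distributions shown in Tables~\ref{tab:red} and~\ref{tab:irr}.
\end{Thm}

As in \cite{LaPoSh2022}, a comparison of the entries has the following consequence.

\begin{Cor} \label{cor:complete}
For $q$ odd, the line-orbit distribution is a complete invariant for the action of $\PGL(3,q)$ on nets of rank one.
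\end{Cor}

The proof in \cite{LaPoSh2022}, which is the only one that we know of, consists of sixteen lemmas, one per orbit.
It recognises a line by its numbers of points of each kind.
These numbers do not separate $o_{15,1}$ from $o_{16}$, so a test from \cite{AlLa2019} involving the Segre variety in $\PG(8,q)$ is applied repeatedly.
For $\Sigma_{12}$, $\Sigma_{13}$ and $\Sigma_{14}$, the lines through each point of the discriminant cubic are enumerated.
This requires finding all tangents through that point, and leads to cases modulo $4$ or $12$ which leave no trace in the answer.

Two changes remove these calculations.
First, we recognise a line by its intersection with the cubic {\em counted with multiplicity}.
Then $o_{15,1}$ and $o_{16}$ correspond to a simple and a triple root, and the kind of point in which a tangent meets the cubic again can be read from the list of pencils.
Second, we count tangents, pairs and flags in the whole plane, so that we never need to know how the lines through an individual point are distributed.
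We compute no equation of a tangent and no Hessian.

Both tools are classical.
Multiplicities of roots underlie the Weierstrass--Segre classification of pencils of quadrics, and counting flags and pairs is the usual way to find the secant numbers of a point set (see \cite{Hirschfeld}).
Flag counts are used for hyperplane-orbit distributions in \cite{AlLa2024}, and the determinantal cubic is used for planes of non-symmetric matrices in \cite{GhLa2026}.
For the easier orbits, those of Table~\ref{tab:red}, our incidence arguments are close to those of \cite{LaPoSh2022}, but are grouped by the shape of the cubic and do without the Segre variety.
From earlier work on pencils and nets we assume only the two lists of orbit representatives, which are needed to state the theorem.

Tables~\ref{tab:red} and~\ref{tab:irr} agree with the lemmas of \cite[Section~3]{LaPoSh2022}.
The summary table in the arXiv version of that paper has two misprints for $\Sigma_{14}$ with $q\equiv-1\pmod 3$.
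The correct values, as in its Lemma~3.14, are $n_{15,1}=\frac{(q+1)(q-3)}{4}$ and $n_{17}=\frac{(q+1)^2}{3}-q$.

\begin{table}[!t]
\small
\begin{tabular}{ll}
\toprule
Orbit & Line-orbit distribution \\
\midrule
$\Sigma_1$ & $n_5=\frac{q(q+1)}{2}$, \ $n_6=q+1$, \ $n_{10}=\frac{q(q-1)}{2}$ \\
$\Sigma_2$ & $n_5=3$, \ $n_{8,1}=n_{8,2}=\frac{3(q-1)}{2}$, \ $n_{14,1}=\frac{(q-1)^2}{4}$, \ $n_{14,2}=\frac{3(q-1)^2}{4}$ \\
$\Sigma_3$ & $n_5=n_6=1$, \ $n_{8,1}=q$, \ $n_9=q-1$, \ $n_{13,1}=n_{13,2}=\frac{q(q-1)}{2}$ \\
$\Sigma_4$ & $n_5=n_{12}=1$, \ $n_{8,1}=2q$, \ $n_{13,1}=\frac{q(q-3)}{2}$, \ $n_{13,2}=\frac{q(q-1)}{2}$, \ $n_{16}=q-1$ \\
$\Sigma_5$ & $n_5=1$, \ $n_{8,1}=n_{8,2}=q-1$, \ $n_9=2$, \ $n_{13,1}=n_{13,2}=\frac{q-1}{2}$, \\
 & $n_{14,1}=\frac{(q-1)(q-3)}{8}$, \ $n_{14,2}=\frac{(q-1)(3q-5)}{8}$, \ $n_{15,1}=\frac{(q-1)^2}{4}$, \ $n_{15,2}=\frac{q^2-1}{4}$ \\
$\Sigma_6$ & $n_{8,1}=n_{8,2}=\frac{q+1}{2}$, \ $n_{10}=1$, \ $n_{15,1}=n_{15,2}=\frac{q^2-1}{2}$ \\
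$\Sigma_7$ & $n_6=q+1$, \ $n_{12}=q^2$ \\
$\Sigma_8$ & $n_6=n_{12}=1$, \ $n_{8,1}=q$, \ $n_{13,1}=q(q-1)$, \ $n_{16}=q-1$ \\
$\Sigma_9$ & $n_6=1$, \ $n_{8,1}=n_{13,1}=q$, \ $n_{14,1}=n_{15,1}=\frac{q(q-1)}{2}$ \\
$\Sigma_{10}$ & $n_6=1$, \ $n_{8,2}=n_{13,2}=q$, \ $n_{14,2}=n_{15,1}=\frac{q(q-1)}{2}$ \\
$\Sigma_{15}$ & $n_6=1$, \ $n_9=q$, \ $n_{16}=q^2$ \\
\bottomrule
\end{tabular}
\caption{Nets whose discriminant is zero or reducible. Each $n_j$ not shown is $0$.}
\label{tab:red}
\end{table}

\begin{table}[!t]
\small
\begin{tabular}[t]{lcc}
\toprule
 & $\delta=0$ & $\delta=\pm1$ \\
\midrule
$n_{8,1}$ & $q$ & $\frac{q-\delta}{2}$ \\
$n_{8,2}$, $n_{13,2}$ & $0$ & $\frac{q-\delta}{2}$ \\
$n_9$ & $1$ & $1+\delta$ \\
$n_{13,1}$ & $q-f$ & $\frac{q-\delta}{2}-f$ \\
$n_{14,1}$ & $\frac{q(q-3)}{6}+\frac f3$ & $\frac{(q-\delta)(q-\delta-6)}{24}+\frac f3$ \\
$n_{14,2}$ & $0$ & $\frac{(q-\delta)(q-\delta-2)}{8}$ \\
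$n_{15,1}$ & $\frac{q(q-1)}{2}$ & $\frac{(q-\delta)(q+\delta-2)}{4}$ \\
$n_{15,2}$ & $0$ & $\frac{q^2-1}{4}$ \\
$n_{16}$ & $f$ & $f$ \\
$n_{17}$ & $\frac{q^2-f}{3}$ & $\frac{q^2+\delta q+1-f}{3}$ \\
\bottomrule
\end{tabular}
\quad
\begin{tabular}[t]{lcrc}
\toprule
Orbit & $q \bmod 3$ & $\delta$ & $f$ \\
\midrule
$\Sigma_{11}$ & $0$ & $0$ & $0$ \\
 & $\pm1$ & $0$ & $1$ \\
$\Sigma_{12}$ & $1$ & $1$ & $3$ \\
 & $0,-1$ & $1$ & $1$ \\
$\Sigma_{13}$ & $-1$ & $-1$ & $3$ \\
 & $0,1$ & $-1$ & $1$ \\
$\Sigma_{14}$ & $1$ & $1$ & $0$ \\
 & $-1$ & $-1$ & $0$ \\
$\Sigma_{14}'$ & $0$ & $0$ & $q$ \\
\bottomrule
\end{tabular}
\caption{Nets whose discriminant is irreducible. Each $n_j$ not shown is $0$.}
\label{tab:irr}
\end{table}

\section{Preliminaries} \label{s:prelim}

We identify a conic with the Gram matrix of its quadratic form, up to scalars, and write
\[
[a_1,a_2,a_3;b_1,b_2,b_3]=
\left[\begin{matrix} a_1&b_1&b_2\\ b_1&a_2&b_3\\ b_2&b_3&a_3\end{matrix}\right].
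\]
The determinant of this matrix is
\begin{equation} \label{eq:det}
a_1(a_2a_3-b_3^2)-(a_3b_1^2-2b_1b_2b_3+a_2b_2^2).
\end{equation}
The group $\PGL(3,q)$ acts by $M\mapsto AMA^T$, $A\in\GL(3,q)$.
Points and lines are always defined over $\bF_q$.
We fix a non-square $\eps\in\bF_q$ and put $\eps_1=1$ and $\eps_2=\eps$.

\begin{Thm}[\cite{Dickson1908,LaPo2020,LaPoSh2020}] \label{thm:class}
Table~\ref{tab:lines} lists representatives of the $\PGL(3,q)$-orbits of lines of $\PG(5,q)$.
Table~\ref{tab:planes} lists representatives of the orbits of planes that contain a point of rank $1$.
\end{Thm}

The representatives are those of \cite{LaPoSh2020}, with two adjustments.
For $\Sigma_{14}'$ we have renamed $\alpha+\gamma$ as $\alpha$.
For $\Sigma_{11}$ we have written the form $[0,\alpha,\alpha+\gamma;\beta,\gamma,\alpha]$ in the basis $(0,1,0)$, $(1,0,0)$, $(0,-1,1)$, as is done in \cite{LaPoSh2022}, and then replaced $\gamma$ by $\beta+\gamma$.

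\begin{table}[!t]
\small
\begin{tabular}{llll}
\toprule
Orbit & Representative & Determinant & Numbers of $R,E,I$ \\
\midrule
$o_5$ & $[s,t,0;0,0,0]$ & $0$ & $2,\ \frac{q-1}{2},\ \frac{q-1}{2}$ \\
$o_6$ & $[s,0,0;t,0,0]$ & $0$ & $1,\ q,\ 0$ \\
$o_{10}$ & $[vs,s+ut,0;t,0,0]$ & $0$ & $0,\ \frac{q+1}{2},\ \frac{q+1}{2}$ \\
$o_{12}$ & $[0,0,0;s,0,t]$ & $0$ & $0,\ q+1,\ 0$ \\
\midrule
 & & & Section ($k=1$; $k=2$) \\
\midrule
$o_{8,k}$ & $[s,t,-\eps_kt;0,0,0]$ & $-\eps_kst^2$ & $R^2E$; \ $R^2I$ \\
$o_9$ & $[s,t,0;0,t,0]$ & $-t^3$ & $R^3$ \\
$o_{13,k}$ & $[0,t,-\eps_kt;s,0,0]$ & $\eps_ks^2t$ & $E^2E$; \ $I^2E$ \\
$o_{14,k}$ & $[s,-\eps_k(s+t),t;0,0,0]$ & $-\eps_kst(s+t)$ & $EEE$; \ $EII$ \\
$o_{15,k}$ & $[vt,us+t,s;s,0,0]$ & $s(vt^2+uvst-s^2)$ & $E$; \ $I$ \\
$o_{16}$ & $[0,s,0;0,s,t]$ & $-s^3$ & $E^3$ \\
$o_{17}$ & $[s/v,ut-ws,t;t,0,s]$ & $-(s^3+ws^2t-ust^2+vt^3)/v$ & empty \\
\bottomrule
\end{tabular}
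\caption{The line orbits, with coordinates $(s,t)$.
For $o_{10}$ and $o_{15,k}$, the polynomial $vX^2+uvX-1$ is an irreducible quadratic, and for $o_{15,k}$ moreover $-\eps_kv$ is a square.
For $o_{17}$ the determinant is irreducible.}
\label{tab:lines}
\end{table}

\begin{table}[!t]
\small
\begin{tabular}{lll}
\toprule
Orbit & Representative & Discriminant $\Delta$ \\
\midrule
$\Sigma_1$ & $[\alpha,\beta,0;\gamma,0,0]$ & $0$ \\
$\Sigma_7$ & $[\alpha,0,0;\beta,\gamma,0]$ & $0$ \\
\midrule
$\Sigma_3$ & $[\alpha,\beta,0;0,\gamma,0]$ & $-\gamma^2\beta$ \\
$\Sigma_4$ & $[\alpha,\beta,0;0,\gamma,\gamma]$ & $-\gamma^2(\alpha+\beta)$ \\
$\Sigma_8$ & $[\alpha,0,0;\beta,0,\gamma]$ & $-\gamma^2\alpha$ \\
$\Sigma_{15}$ & $[\alpha,\gamma,0;\beta,\gamma,0]$ & $-\gamma^3$ \\
\midrule
$\Sigma_2$ & $[\alpha,\beta,\gamma;0,0,0]$ & $\alpha\beta\gamma$ \\
$\Sigma_6$ & $[\alpha,\eps\alpha,\gamma;\beta,0,0]$ & $\gamma(\eps\alpha^2-\beta^2)$ \\
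\midrule
$\Sigma_5$ & $[\alpha,\beta,\gamma;0,\gamma,\gamma]$ & $\gamma(\alpha\beta-\alpha\gamma-\beta\gamma)$ \\
$\Sigma_9$, $\Sigma_{10}$ & $[\alpha,\gamma,-\eps_k\gamma;\beta,0,0]$ & $-\eps_k\gamma(\alpha\gamma-\beta^2)$ \\
\midrule
$\Sigma_{11}$ & $[\alpha,0,\beta+\gamma;\beta,0,\gamma]$ & $-\alpha\gamma^2-\beta^2(\beta+\gamma)$ \\
$\Sigma_{12}$, $\Sigma_{13}$ & $[\alpha,\gamma,\eps_k\gamma;\beta,0,\beta]$ & $\alpha(\eps_k\gamma^2-\beta^2)-\eps_k\beta^2\gamma$ \\
$\Sigma_{14}$ \ ($3\nmid q$) & $[\alpha,c\gamma,\gamma;\beta,0,\beta-\gamma]$ & $\alpha(c\gamma^2-(\beta-\gamma)^2)-\beta^2\gamma$ \\
$\Sigma_{14}'$ \ ($3\mid q$) & $[\alpha,\beta+\gamma,-\beta;\gamma,\gamma,\gamma]$ & $-\alpha(\beta-\gamma)^2+\gamma^3$ \\
\bottomrule
\end{tabular}
\caption{The plane orbits, with coordinates $(\alpha,\beta,\gamma)$.
Where two orbits share a row, $k=1$ gives the first and $k=2$ the second.
For $\Sigma_{14}$, the element $c\in\bF_q\setminus\{0,1\}$ is such that $-3c$ is a square and $\tau=(\sqrt c+1)/(\sqrt c-1)$ is not a cube in $\bF_q(\sqrt{-3})=\bF_q(\sqrt c)$.}
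\label{tab:planes}
\end{table}

A point of rank $2$ is {\em exterior} if its quadratic form is a product of two linear forms over $\bF_q$, and {\em interior} otherwise.
Since the tangent lines to the Veronesean are the lines $\langle h^2,hh'\rangle$, with $h,h'$ independent linear forms, this agrees with the definition in \cite{LaPoSh2020,LaPoSh2022}.
The letters $R$, $E$ and $I$ stand for a point of rank $1$, an exterior point and an interior point.
The next lemma is standard; for (i), compare \cite[Lemma~3.7]{LaPoSh2020}.

\begin{La} \label{la:minor}
\textup{(i)} A singular symmetric $3\times3$ matrix with a principal $2\times2$ minor $\mu\neq0$ is exterior if $-\mu$ is a square, and interior otherwise.

\textup{(ii)} Let $Q$ be a non-degenerate binary quadratic form with $1+\delta$ zeros on $\PG(1,q)$, where $\delta=\pm1$.
Then $-Q$ is a non-zero square at $\frac{q-\delta}{2}$ points, and a non-square at $\frac{q-\delta}{2}$ points.
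\end{La}

\begin{Prf}
(i) The submatrix describes the form on a complement of its radical, and a binary form of determinant $\mu$ splits exactly when $-\mu$ is a square.

(ii) If $-Q$ is a non-zero square at $N$ points, then the non-degenerate conic $z^2=-Q$ has $2N+1+\delta$ points.
This number is $q+1$, so $N=\frac{q-\delta}{2}$, which is half of the points with $Q\neq0$.
\end{Prf}

The determinant restricts to a binary cubic form on each line.
When this form is non-zero, we define the {\em section} of the line to be the unordered list of its zeros over $\bF_q$, each written as $R$, $E$ or $I$ with its multiplicity as an exponent.
For example, $I^2E$ means a double zero at an interior point and a simple zero at an exterior point.
The section is an invariant of the orbit, because $M\mapsto AMA^T$ multiplies the determinant by a non-zero constant.

\begin{La} \label{la:lines}
The last column of Table~\ref{tab:lines} is correct, and it distinguishes the $15$ line orbits.
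\end{La}

\begin{Prf}
For $o_5$ and $o_{10}$, apply Lemma~\ref{la:minor} to the minors $st$ and $vs^2+uvst-t^2$.
Every point of rank $2$ on $o_6$ or $o_{12}$ has a non-zero principal minor $-s^2$ or $-t^2$, so is exterior.
In the other rows the determinant is given by \eqref{eq:det}.
At each of its zeros the matrix is either diagonal, or has just two non-zero entries, both off the diagonal, and Lemma~\ref{la:minor}(i) gives the letter shown.
The $15$ entries are distinct.
\end{Prf}

\section{Line-orbit distributions} \label{s:dist}

Let $\pi$ be one of the planes in Table~\ref{tab:planes}.
Its discriminant $\Delta$ is obtained from \eqref{eq:det}.
We write $\cC$ for the locus $\Delta=0$, $x$ for the point $(1,0,0)$, and $m$ for the line $\gamma=0$.
The section of a line of $\pi$ records its intersection with $\cC$, and we use Lemma~\ref{la:lines} to identify lines without further mention.
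The five blocks of Table~\ref{tab:planes} are treated in order.

\begin{La} \label{la:zero}
Planes of types $\Sigma_1$ and $\Sigma_7$ have the distributions in Table~\ref{tab:red}.
\end{La}

\begin{Prf}
Here $\Delta=0$.
For $\Sigma_1$, the points of rank $1$ form the conic $\alpha\beta=\gamma^2$.
Its $\frac{q(q+1)}{2}$ secants have type $o_5$ and its $q+1$ tangents have type $o_6$.
On each of the $\frac{q(q-1)}{2}$ external lines the minor $\alpha\beta-\gamma^2$ has no zero, so the line has interior points by Lemma~\ref{la:minor}, and has type $o_{10}$.

For $\Sigma_7$, the point $x$ has rank $1$, and the minors $-\beta^2$ and $-\gamma^2$ show that all other points are exterior.
So the $q+1$ lines through $x$ have type $o_6$, and the other $q^2$ have type $o_{12}$.
\end{Prf}

\begin{La} \label{la:double}
Planes of types $\Sigma_3$, $\Sigma_4$, $\Sigma_8$ and $\Sigma_{15}$ have the distributions in Table~\ref{tab:red}.
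\end{La}

\begin{Prf}
The cubic consists of $m$, taken twice, and a line $m'$.
In the four cases $m$ is the representative of $o_5$, $o_5$, $o_6$ and $o_6$, respectively.
For $\Sigma_{15}$ we have $m'=m$, so the other lines comprise $q$ with section $R^3$ and $q^2$ with section $E^3$.

In the other cases $m\cap m'$ is a point $z$, which has rank $1$ for $\Sigma_3$ and is exterior for $\Sigma_4$ and $\Sigma_8$.
The points of $m'\setminus\{z\}$ have a principal minor $-\gamma^2\neq0$, so are exterior.
Hence for $\Sigma_3$ the line $m'$ has type $o_6$ and the $q-1$ further lines through $z$ have section $R^3$, while for $\Sigma_4$ and $\Sigma_8$ it has type $o_{12}$ and those lines have section $E^3$.
Each point $P$ of $m\setminus\{z\}$ lies on $q$ of the remaining lines, all with section $P^2E$.
So $(n_{8,1},n_{13,1},n_{13,2})$ is $q$ times the list of the numbers of points $R,E,I$ on $m\setminus\{z\}$.
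For $\Sigma_3$, $\Sigma_4$ and $\Sigma_8$ this list is $(1,\frac{q-1}{2},\frac{q-1}{2})$, $(2,\frac{q-3}{2},\frac{q-1}{2})$ and $(1,q-1,0)$, respectively.
\end{Prf}

\begin{La} \label{la:triangle}
Planes of types $\Sigma_2$ and $\Sigma_6$ have the distributions in Table~\ref{tab:red}.
\end{La}

\begin{Prf}
For $\Sigma_2$, the cubic is a triangle with vertices of rank $1$ and sides of type $o_5$.
Joining each vertex to the points of rank $2$ on the opposite side gives $n_{8,1}=n_{8,2}=\frac{3(q-1)}{2}$.
The remaining lines correspond to the $(q-1)^2$ choices of a point of rank $2$ on each of two fixed sides.
Each has section $EEE$ or $EII$, and the former occurs exactly when both chosen points are exterior, that is, in a quarter of the cases.

For $\Sigma_6$, the points of $\cC$ are the point $(0,0,1)$ of rank $1$ and the points of $m$.
The minor $\eps\alpha^2-\beta^2$ has no zero on $m$, so $m$ has type $o_{10}$, and any other line through $P\in m$ meets $\cC$ simply at $P$.
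One of these lines has section $R^2P$, and the other $q-1$ have section $P$.
Now sum over the $\frac{q+1}{2}$ points $P$ of each kind.
\end{Prf}

In all remaining representatives $\alpha$ occurs only as the $(1,1)$-entry.
Thus $x$ has rank $1$, and
\[
\Delta=\alpha\,Q(\beta,\gamma)-F(\beta,\gamma),
\]
where $Q$ is the lower right principal minor.
The lines through $x$ correspond to the ratios $(\beta:\gamma)$.
Each one with $Q\neq0$ contains exactly one further point of $\cC$, given by $\alpha=F/Q$.
Let $e$ and $i$ be the numbers of exterior and interior points obtained in this way.
By Lemma~\ref{la:minor},
\begin{equation} \label{eq:ei}
(e,i)=\begin{cases}
(q,0) & \text{if $-Q$ is the square of a linear form,}\\
(0,q) & \text{if $-\eps Q$ is the square of a linear form,}\\
(\frac{q-\delta}{2},\frac{q-\delta}{2}) & \text{if $Q$ is non-degenerate with $1+\delta$ zeros.}
\end{cases}
\end{equation}

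\begin{La} \label{la:conic}
Planes of types $\Sigma_5$, $\Sigma_9$ and $\Sigma_{10}$ have the distributions in Table~\ref{tab:red}.
\end{La}

\begin{Prf}
The cubic consists of $m$ and a non-degenerate conic $\cD$, which meets $m$ in the $r$ points of rank $1$ on $m$.
For $\Sigma_5$ the line $m$ has type $o_5$ and $r=2$; otherwise it has type $o_6$ and $r=1$.
The form $Q$ is $\gamma(\beta-\gamma)$, $-\gamma^2$ or $-\eps\gamma^2$, and has no zero on $\cD\setminus m$.
So $\cD\setminus m$ consists of $e$ exterior and $i$ interior points, where $(e,i)=(\frac{q-1}{2},\frac{q-1}{2})$, $(q,0)$ or $(0,q)$ by \eqref{eq:ei}.

Each of the $q$ lines other than $m$ through a point of rank $1$ has at most one further point on $\cD$.
Hence
\[
n_{8,1}=re,\qquad n_{8,2}=ri,\qquad n_9=r(q-e-i).
\]
The tangent to $\cD$ at $P\notin m$ has a double zero at $P$ and a simple zero on $m$, so its section is $P^2E$.
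A line joining two points of $\cD\setminus m$ has three simple zeros, so its section is $EEE$ if both points are exterior, and $EII$ otherwise.
Hence
\[
n_{13,1}=e,\qquad n_{13,2}=i,\qquad n_{14,1}=\tbinom e2,\qquad n_{14,2}=ei+\tbinom i2.
\]
There remain the $\frac{q(q-1)}{2}$ lines external to $\cD$, each with section $E$ or $I$ according to its point on $m$.
For $\Sigma_9$ and $\Sigma_{10}$ this point is always exterior.
For $\Sigma_5$, the sections $P^2E$ above show that no tangent to $\cD$ passes through an interior point of $m$.
Each of these $\frac{q-1}{2}$ points therefore lies on $\frac{q+1}{2}$ secants and $\frac{q+1}{2}$ external lines.
So $n_{15,2}=\frac{q^2-1}{4}$, leaving $n_{15,1}=\frac{(q-1)^2}{4}$.
\end{Prf}

For the last five orbits, we {\em define} $\delta$ and $f$ by letting $1+\delta$ be the number of zeros of $Q$ on $\PG(1,q)$ and putting $f=n_{16}$.
We first express the distribution in terms of these two numbers, and then evaluate them.

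\begin{La} \label{la:count}
A plane of type $\Sigma_{11}$, $\Sigma_{12}$, $\Sigma_{13}$, $\Sigma_{14}$ or $\Sigma_{14}'$ has the distribution on the left of Table~\ref{tab:irr}.
\end{La}

\begin{Prf}
In each case $Q$ and $F$ are coprime.
Hence a line through $x$ with $Q=0$ meets $\cC$ only in $x$, and the lines through $x$ give
\[
n_{8,1}=e,\qquad n_{8,2}=i,\qquad n_9=1+\delta.
\]
The other $q^2$ lines have equations $\alpha=L(\beta,\gamma)$ with $L$ linear.
They contain no point of rank $1$ and have determinant $LQ-F\neq0$, so their sections are among
\[
E^2E,\quad I^2E,\quad EEE,\quad EII,\quad E,\quad I,\quad E^3,\quad \text{empty}.
\]
Each point of rank $2$ lies on $q$ of these lines, and any two such points lie on one of them.
At a point of rank $2$ we have $\partial\Delta/\partial\alpha=Q\neq0$, so exactly one line has a multiple zero there, namely the tangent to $\cC$, and this line misses $x$.
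Counting tangents, pairs and flags, first for exterior and then for interior points, gives
\begin{align*}
n_{13,1}+n_{16}&=e, & n_{13,2}&=i,\\
n_{13,1}+3n_{14,1}&=\tbinom e2, & n_{14,2}&=\tbinom i2,\\
2n_{13,1}+n_{13,2}+3n_{14,1}+n_{14,2}+n_{15,1}+n_{16}&=qe, & n_{13,2}+2n_{14,2}+n_{15,2}&=qi.
\end{align*}
Solving from the top, with $n_{16}=f$, we obtain $n_{13,1}=e-f$ and
\[
n_{14,1}=\tfrac{e(e-3)}{6}+\tfrac f3,\qquad
n_{15,1}=qe-\tbinom{e+1}{2}-\tbinom{i+1}{2},\qquad
n_{15,2}=i(q-i).
\]
Subtraction from $q^2$ leaves $n_{17}=q(q-e-i)+i^2+\frac{e^2-f}{3}$.
For $\Sigma_{11}$ and $\Sigma_{14}'$ the form $-Q$ is a square, so $\delta=0$ and $(e,i)=(q,0)$ by \eqref{eq:ei}.
For the other three orbits $Q$ is non-degenerate, so $\delta=\pm1$ and $e=i=\frac{q-\delta}{2}$.
These two substitutions give the two columns of the table.
\end{Prf}

\begin{La} \label{la:flex}
The values of $\delta$ and $f$ are those on the right of Table~\ref{tab:irr}.
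\end{La}

\begin{Prf}
The line $\alpha=L$ has type $o_{16}$ exactly when its determinant has a triple zero, that is, when $F-LQ=\lambda h^3$ for some $\lambda\in\bF_q^*$ and some non-zero linear form $h$ over $\bF_q$.
So $f$ is the number of distinct forms $\lambda h^3$ such that
\begin{equation} \label{eq:cube}
\lambda h^3\equiv F \pmod Q.
\end{equation}
If $Q$ is non-degenerate, this says that the two sides agree at the two zeros $p_\pm$ of $Q$ over $\bF_{q^2}$.
Recall that $-3$ is a non-zero square in $\bF_q$ if $q\equiv1\pmod3$, and a non-square if $q\equiv-1\pmod 3$.

For $\Sigma_{11}$ we have $Q=-\gamma^2$ and $F=\beta^3+\beta^2\gamma$.
The solutions of \eqref{eq:cube} are the forms $(\beta+a\gamma)^3$ with $3a=1$.
So $f=0$ if $3\mid q$, and $f=1$ otherwise.

For $\Sigma_{14}'$ we have $Q=-(\beta-\gamma)^2$ and $F=-\gamma^3$.
In characteristic $3$ the forms $\lambda h^3$ are the non-zero forms $a\gamma^3+b(\beta-\gamma)^3$, and \eqref{eq:cube} says that $a=-1$.
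So $f=q$.

For $\Sigma_{12}$ and $\Sigma_{13}$ we have $p_\pm=(\pm\sqrt{\eps_k},1)$, so $\delta=1$ and $\delta=-1$, respectively.
Here $F(p_+)=F(p_-)=\eps_k^2$.
Thus $h=a\beta+b\gamma$ must satisfy $h(p_+)^3=h(p_-)^3$, that is,
\[
a(\eps_ka^2+3b^2)=0.
\]
When this holds, the common value $b^3+3\eps_ka^2b$ lies in $\bF_q$, and it is non-zero because $h\neq0$.
Each solution $(a:b)$ therefore gives exactly one form $\lambda h^3$.
So $f=3$ if $-3\eps_k$ is a non-zero square, which means that $q\equiv\delta\pmod3$, and $f=1$ otherwise.

For $\Sigma_{14}$ we have $p_\pm=(1\pm\sqrt c,1)$.
Since $-3c$ is a square, $\delta\equiv q\pmod 3$.
A solution of \eqref{eq:cube} would make $F(p_+)/F(p_-)=\tau^2$ a cube in $\bF_q(\sqrt c)$.
Then $\tau=\tau^3/\tau^2$ would be a cube too, contrary to the choice of $c$.
So $f=0$.
\end{Prf}

Lemmas~\ref{la:zero}--\ref{la:flex} cover every plane in Table~\ref{tab:planes}, so Theorem~\ref{thm:main} is proved.

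\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:complete}.}
The numbers $(n_5,n_6,n_{10},n_{12})$ all vanish exactly for the orbits in Table~\ref{tab:irr}, and these orbits are separated by $(n_9,n_{16})=(1+\delta,f)$.
The same four numbers separate the orbits in Table~\ref{tab:red}, except that they agree on $\Sigma_9$, $\Sigma_{10}$ and $\Sigma_{15}$.
For these, $(n_{8,1},n_{8,2})$ is $(q,0)$, $(0,q)$ and $(0,0)$, respectively.
\hfill $\Box$

\begin{thebibliography}{9}

\bibitem{AlLa2019}
N.~Alnajjarine and M.~Lavrauw, ``Determining the rank of tensors in $\mathbb{F}_q^2 \otimes \mathbb{F}_q^3 \otimes \mathbb{F}_q^3$'', in: MACIS 2019, {\em Lecture Notes in Computer Science} {\bf 11989}, Springer, Cham, 2020.

\bibitem{AlLa2024}
N.~Alnajjarine and M.~Lavrauw, ``Webs and squabs of conics over finite fields'', arXiv:2405.10710 (2024).

\bibitem{Dickson1908}
L.~E.~Dickson, ``On families of quadratic forms in a general field'', {\em Quarterly J. Pure Appl. Math.} (1908) 316--333.

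\bibitem{GhLa2026}
F.~Ghiandoni and M.~Lavrauw, ``Planes meeting the Segre variety in $\PG(8,q)$ and containing a non-symmetric line'', arXiv:2612.18735 (2026).

\bibitem{Hirschfeld}
J.~W.~P.~Hirschfeld, {\em Projective Geometries over Finite Fields}, second edition, Oxford University Press, Oxford, 1998.

\bibitem{LaPo2020}
M.~Lavrauw and T.~Popiel, ``The symmetric representation of lines in $\PG(\mathbb{F}^3 \otimes \mathbb{F}^3)$'', {\em Discrete Math.} {\bf 343} (2020) 111775.

\bibitem{LaPoSh2020}
M.~Lavrauw, T.~Popiel and J.~Sheekey, ``Nets of conics of rank one in $\PG(2,q)$, $q$ odd'', {\em J. Geometry} {\bf 111} (2020) 36.

\bibitem{LaPoSh2022}
M.~Lavrauw, T.~Popiel and J.~Sheekey, ``Combinatorial invariants for nets of conics in $\PG(2,q)$'', {\em Des. Codes Cryptogr.} {\bf 90} (2022) 2021--2067. Numbering refers to arXiv:2010.00177.

\bibitem{Wilson1914}
A.~H.~Wilson, ``The canonical types of nets of modular conics'', {\em Amer. J. Math.} {\bf 36} (1914) 187--210.

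\end{thebibliography}

\end{document}
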